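\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\ft}{{\mathfrak t}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Finiteness of Eigenform Product Identities]{A Short Proof of the Finiteness of Hilbert Eigenform Product Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Joshi and Zhang that, over all real quadratic fields, only finitely many products of two Hecke eigenforms of full level and weight at least $2$ are again eigenforms. One inequality, obtained from three Fourier coefficients and the trivial bound for Hecke eigenvalues, bounds the discriminant and both weights. One further identity extends the proof to totally real fields of any fixed degree.
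\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In small weights there are so few modular forms on $\mathrm{SL}_2(\Z)$ that a product of two Hecke eigenforms may be forced to be a third one. For example, if each form is scaled so that its first Fourier coefficient is $1$, then
\[E_8=120E_4^2,\qquad \Delta_{18}=-504E_6\Delta.\]
Duke \cite{Duke} and Ghate \cite{Ghate} showed that sixteen identities of this kind exhaust the solutions of
\begin{equation}\label{eq-iden}
g=f\cdot h
\end{equation}
in eigenforms of level one. Johnson \cite{Johnson} extended the list to $\Gamma_1(N)$ in weights at least $2$. He replaced their Rankin--Selberg arguments by relations among the first few Fourier coefficients.

Joshi and Zhang \cite{JZ} carried Johnson's method over to Hilbert modular forms. They found two identities over $\Q(\sqrt5)$ and proved the following theorem. As in their paper, $f$ and $h$ are taken to be normalized, and the narrow class number and the central characters are arbitrary.

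\begin{Thm}[Joshi--Zhang]\label{thm}
Let $F$ range over all real quadratic fields. There are in total only finitely many triples $(g,f,h)$ of Hecke eigenforms for $\mathrm{GL}_2^+(\cO_F)$, of integral parallel weights at least $2$, that satisfy \eqref{eq-iden}.
\end{Thm}

Their proof has three cases for a product of two Eisenstein series. When one factor is cuspidal, it first bounds the field and the Eisenstein weight, using the integrality of Hecke eigenvalues and the Galois conjugates of $L$-values. It then bounds the cuspidal weight in four cases, which depend on the splitting of $2$ and on whether $F=\Q(\sqrt5)$. This step uses explicit decompositions of small integers into totally positive summands, and the Kim--Sarnak bound.

You and Zhang \cite{YZ} later proved finiteness in every fixed degree. Hao, Qin and Zhou \cite{HQZ} determined the identities over real quadratic fields of narrow class number one under the grand Riemann hypothesis, which Li \cite{Li} removed. Recently Chen, Gan, Qin and Zhou \cite{CGQZ} showed that, in weights at least $2$, the two identities over $\Q(\sqrt5)$ are the only ones over any totally real field other than $\Q$. Their much stronger theorem uses integrality, Rankin--Selberg $L$-functions, discriminant bounds and computer calculations.

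Our aim is to prove Theorem~\ref{thm} with as little as possible. Let $\fp$ be any prime above $2$. The coefficients of an eigenform at $\fp$ and $\fp^2$ determine its weight. Since $f\cdot h$ has larger weight than its factors, the cross terms in these coefficients cannot all be small compared with the constant terms of the factors. We bound the cross terms by a pigeonhole argument, without finding out what they are. The result is the inequality
\begin{equation}\label{eq-main}
D^{k-\frac12}\left(\frac{16}{15}\right)^{l/2}<\frac{3\cdot 15^{k+3}(2\pi)^{2k}}{\Gamma(k)^2},
\end{equation}
where $D$ is the discriminant, $k$ is the weight of an Eisenstein factor and $l$ is the weight of the other factor. It bounds $D$, $k$ and $l$ together. The only case distinction is whether the other factor is cuspidal. We use no integrality, no Galois conjugates of eigenvalues or $L$-values, no class number bound and no estimate towards the Ramanujan conjecture. In exchange our constants are crude, and we do not attempt a classification.

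Several ingredients come from earlier work. The use of small primes is Johnson's. Playing the Hecke relation above $2$ against the growth of the Eisenstein constant term is the idea of \cite{JZ}. For narrow class number one, \cite[\S4]{HQZ} already derives bounds from that relation without integrality, using the case-by-case formulas of \cite{JZ} and the Ramanujan bound. The positivity in Lemma~\ref{L} was observed and applied to products of Eisenstein series in \cite[\S4]{CGQZ}. Our contribution is the uniform argument of Sections~4 and~5, and the derivation of the identity \eqref{eq-two} for every splitting type of $2$. We have not had access to the full text of \cite{YZ}, so we cannot exclude some overlap with its details.

Sections 2 and 3 collect the standard facts that we need. In Section 4 we estimate the coefficients of a product and reduce Theorem~\ref{thm} to Proposition~\ref{key}, which is proved in Section 5. Section 6 is not needed for Theorem~\ref{thm}. It recovers the theorem of You and Zhang.

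\section{Preliminaries}

Let $F\subset\mathbb R$ be a real quadratic field with ring of integers $\cO$, discriminant $D$ and different $\fd=(\sqrt D)$. We write $x'$ for the conjugate of $x$ and $N$ for the norm. The letters $\fm,\fr$ denote nonzero integral ideals, and $\fp$ denotes a prime ideal.

We say that a narrow ideal class character $\chi$ has \emph{parity} $k$ if $\chi((a))=\sgn(N(a))^k$ for all $a\in F^\times$. For such $\chi$, take $r\in\{0,1\}$ with $r\equiv k\pmod 2$, and put
\[\Lambda(s,\chi)=(D/\pi^2)^{s/2}\,\Gamma\left(\tfrac{s+r}{2}\right)^2L(s,\chi).\]
Hecke's functional equation (see \cite{Tate}, or \cite[\S2.4]{MP}) reads
\begin{equation}\label{eq-fe}
\Lambda(1-s,\chi)=(-1)^r\chi(\fd)\,\Lambda(s,\overline\chi).
\end{equation}

\begin{Lem}\label{L}
If $k\geq2$ and $\chi$ has parity $k$, then $L(1-k,\chi)$ is real and
\[\frac14L(1-k,\chi)>\frac{D^{k-\frac12}\Gamma(k)^2}{3(2\pi)^{2k}}.\]
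\end{Lem}

\begin{proof}
As $\sqrt D$ has negative norm, $\chi(\fd)=(-1)^r$. By the reflection and duplication formulas, \eqref{eq-fe} at $s=k$ becomes
\[\frac14L(1-k,\chi)=\frac{D^{k-\frac12}\Gamma(k)^2}{(2\pi)^{2k}}L(k,\overline\chi).\]
Now $L(k,\overline\chi)=e^u$ with $u=\sum_{\fp}\sum_{j\geq1}\overline\chi(\fp)^jN(\fp)^{-jk}/j$. Since $\fp\fp'=(N(\fp))$, we have $\chi(\fp')=\overline\chi(\fp)$, so $u$ is real. Finally, $e^{|u|}\leq\zeta_F(2)\leq\zeta(2)^2<3$.
\end{proof}

\section{Hilbert Modular Forms}

We use the conventions of \cite[\S2]{Shimura}, as does \cite{JZ}. Let the fractional ideals $\ft_\nu$ represent the narrow ideal classes. Let $\Gamma_\nu$ be the group of matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $a,d\in\cO$, $b\in(\ft_\nu\fd)^{-1}$ and $c\in\ft_\nu\fd$ whose determinant is a totally positive unit. A form of full level and parallel weight $k$ is an element $f=(f_\nu)$ of the finite-dimensional space $\mathcal M_k=\bigoplus_\nu M_k(\Gamma_\nu)$, and forms are multiplied componentwise. All weights are at least $2$.

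The Fourier coefficients of $f$ are defined by
\begin{equation}\label{eq-fourier}
N(\ft_\nu)^{-k/2}f_\nu(z)=c_\nu(0,f)+\sum_{\mu}c(\mu\ft_\nu^{-1},f)\,e^{2\pi i(\mu z_1+\mu'z_2)},
\end{equation}
where $\mu$ runs over the totally positive elements of $\ft_\nu$. Each $\fm$ has the form $\mu\ft_\nu^{-1}$ for exactly one $\nu$, and we write $c_0(\fm,f)=c_\nu(0,f)$ for the constant term of that component.

A Hecke eigenform is a nonzero common eigenvector of the operators $T_\fm$. It can always be scaled to be \emph{normalized}, meaning that $c(\cO,f)=1$. Its eigenvalues are then the $c(\fm,f)$, and they determine it. The Hecke relation at $\fp^2$ says that $c(\fp,f)^2-c(\fp^2,f)=\omega(\fp)N(\fp)^{k-1}$, where the central character $\omega$ is a narrow ideal class character. We shall only use that
\begin{equation}\label{eq-hecke}
\delta_\fp(f):=c(\fp,f)^2-c(\fp^2,f)\quad\text{satisfies}\quad|\delta_\fp(f)|=N(\fp)^{k-1}.
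\end{equation}

We also need the standard description of the Eisenstein series. See \cite[Proposition 3.4]{Shimura} for their construction, \cite[Proposition 2.1]{DDP} for the constant terms and \cite[\S4]{DK} for the spanning statement.

\begin{Thm}\label{eis}
Let $k\geq2$. For each pair of narrow ideal class characters $\phi,\psi$ such that $\phi^{-1}\psi$ has parity $k$, there is a normalized eigenform $E=E_k(\phi,\psi)\in\mathcal M_k$ with
\[c(\fm,E)=\sum_{\fr\mid\fm}\phi(\fm\fr^{-1})\psi(\fr)N(\fr)^{k-1},\qquad c_0(\fm,E)=\frac{\phi(\fm)}{4}L(1-k,\phi^{-1}\psi).\]
These forms span a complement of the space of cusp forms in $\mathcal M_k$.
\end{Thm}

A normalized eigenform that is not cuspidal therefore has the eigenvalues of some $E_k(\phi,\psi)$, and so equals it. The following bounds are the trivial ones.

\begin{Lem}\label{trivial}
Let $f$ be a normalized eigenform of weight $k$. Then $|c(\fm,f)|\leq N(\fm)^k$ if $f$ is an Eisenstein series, and $|c(\fm,f)|\leq N(\fm)^{k/2+1}$ if $f$ is cuspidal.
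\end{Lem}

\begin{proof}
The ideal $\fm$ has at most $N(\fm)$ divisors, because $e+1\leq N(\fp)^e$. This gives the first bound. If $f$ is cuspidal, then $\|f\|=\max_\nu\sup_z(\operatorname{Im}z_1\operatorname{Im}z_2)^{k/2}|f_\nu(z)|$ is finite. By definition, each component of $T_\fm f$ is $N(\fm)^{k/2-1}$ times a sum of $\sum_{\fr\mid\fm}N(\fr)\leq N(\fm)^2$ terms $f_\lambda|_k\gamma$ with $\gamma\in\mathrm{GL}_2^+(F)$. The slash operator preserves the supremum above, so $\|T_\fm f\|\leq N(\fm)^{k/2+1}\|f\|$.
\end{proof}

\section{Product of Two Eigenforms}

The next lemma takes the place of all explicit formulas for the coefficients of a product.

\begin{Lem}\label{product}
Let $f\in\mathcal M_k$, $h\in\mathcal M_l$ and $a,b\geq0$. Suppose that $|c(\fr,f)|\leq N(\fr)^a$ and $|c(\fr,h)|\leq N(\fr)^b$ for all $\fr$. Then for every $\fm$,
\[c(\fm,f\cdot h)=c_0(\fm,f)c(\fm,h)+c_0(\fm,h)c(\fm,f)+S(\fm),\]
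where $|S(\fm)|\leq(N(\fm)-1)^{a+b+1}$. In particular, $S(\cO)=0$.
\end{Lem}

\begin{proof}
Write $\fm=\mu\ft_\nu^{-1}$ and multiply the expansions \eqref{eq-fourier}. The decompositions of $\mu$ into two totally positive elements of $\ft_\nu$ are $\mu=x\mu+(1-x)\mu$, where $x$ runs over the set $X$ of elements of $\fm^{-1}$ whose conjugates all lie in $(0,1)$. Hence the formula holds with
\begin{equation}\label{eq-S}
S(\fm)=\sum_{x\in X}c(x\fm,f)\,c((1-x)\fm,h).
\end{equation}
The integral ideals $x\fm$ and $(1-x)\fm$ have smaller norm than $\fm$, so each term is at most $(N(\fm)-1)^{a+b}$ in absolute value. Any two distinct points $x,y$ of $X\cup\{0,1\}\subset[0,1]$ satisfy
\[|x-y|\geq|N(x-y)|\geq N(\fm)^{-1},\]
so there are at most $N(\fm)-1$ terms.
\end{proof}

Now let $f$ and $h$ be normalized eigenforms of weights $k$ and $l$, and suppose that $g=f\cdot h$ is an eigenform. Put
\[A=c_0(\cO,f),\qquad B=c_0(\cO,h).\]
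By Lemmas~\ref{trivial} and~\ref{product}, $A+B=c(\cO,g)$, which is not zero. After interchanging the factors we may assume that $A\neq0$, so that $f=E_k(\phi,\psi)$. By Lemma~\ref{L} we have $A>0$, and likewise $B>0$ unless $h$ is cuspidal.

\begin{Prop}\label{key}
In this situation, $A\leq15^{k+3}(15/16)^{l/2}$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thm}]
Proposition~\ref{key} and the lower bound for $A$ in Lemma~\ref{L} give \eqref{eq-main}. The left side of \eqref{eq-main} exceeds $1$, while the right side depends only on $k$ and tends to $0$ as $k\to\infty$. So $k$ is bounded, and then so are $D$ and $l$. For each field and weight there are at most $\dim\mathcal M_k$ normalized eigenforms, and the theorem follows.
\end{proof}

\section{Proof of Proposition \ref{key}}

Let $g_1=g/(A+B)$, a normalized eigenform of weight $w=k+l\geq4$. Fix any prime $\fp$ above $2$ and put $q=N(\fp)$, so that $2\leq q\leq4$.

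\subsection{The case when $h$ is an Eisenstein series}
Here $c_0(\cO,g)=AB\neq0$, so $g_1$ is an Eisenstein series too. By Theorem~\ref{eis}, $|c(\fp,g_1)|\geq q^{w-1}-1$, whereas $|c(\fp,f)|$ and $|c(\fp,h)|$ are at most $q^{w-3}+1$. Since $A$ and $B$ are positive, Lemma~\ref{product} with $\fm=\fp$, $a=k$ and $b=l$ gives
\[(A+B)(q^{w-1}-q^{w-3}-2)\leq|S(\fp)|\leq(q-1)^{w+1}.\]
The second factor on the left is at least $q^{w-2}$, because $q^{w-3}(q^2-q-1)\geq2$. Hence
\[A\leq(q-1)^3(1-1/q)^{w-2}\leq27(3/4)^l,\]
which is stronger than required.

\subsection{The case when $h$ is cuspidal}\label{cusp}
Here $B=0$. Put $\varepsilon=A^{-1}15^{k+2}(15/16)^{l/2}$. If $N(\fm)\leq16$, then $N(\fm)-1$ is at most $15$ and also at most $\frac{15}{16}N(\fm)$. So for $\fm=\fp$ and $\fm=\fp^2$, Lemma~\ref{product} with $a=k$ and $b=l/2+1$ gives
\[c(\fm,g_1)=\phi(\fm)c(\fm,h)+R(\fm),\qquad|R(\fm)|\leq\varepsilon N(\fm)^{l/2},\]
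where $R(\fm)=S(\fm)/A$. Consequently
\[\delta_\fp(g_1)-\phi(\fp)^2\delta_\fp(h)=2\phi(\fp)c(\fp,h)R(\fp)+R(\fp)^2-R(\fp^2).\]
We take absolute values, using \eqref{eq-hecke} on the left and $|c(\fp,h)|\leq q^{l/2+1}$ on the right:
\[q^l\leq q^{k+l-1}-q^{l-1}\leq(2q\varepsilon+\varepsilon^2+\varepsilon)\,q^l.\]
Thus $9\varepsilon+\varepsilon^2\geq1$. This forces $\varepsilon\geq1/15$, which is the assertion of Proposition~\ref{key}. The proof of Theorem~\ref{thm} is now complete. \qed

\section{Totally Real Fields of Fixed Degree}

The only feature of quadratic fields that mattered above was the positivity of $A$ and $B$. We now do without it.

\begin{Thm}[You--Zhang]
Let $n\geq2$. Theorem~\ref{thm} remains true when $F$ ranges over all totally real fields of degree $n$.
\end{Thm}

\begin{proof}
By Hermite's theorem it suffices to bound $D$, $k$ and $l$. All implied constants below depend only on $n$. The results quoted in Section 3 hold in degree $n$, with $2^n$ in place of $4$ in Theorem~\ref{eis}, and Lemmas~\ref{trivial} and~\ref{product} keep their proofs. As before, $A+B\neq0$ and we may take $f$ to be an Eisenstein series. Taking absolute values in the functional equation, and using $\zeta(2)^{-n}\leq|L(k,\chi)|\leq\zeta(2)^n$, we get
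\begin{equation}\label{eq-size}
|A|\asymp D^{k-\frac12}\left(\frac{\Gamma(k)}{(2\pi)^k}\right)^n\gg1.
\end{equation}
The same estimate applies to every normalized Eisenstein series.

If $h$ is cuspidal, repeat \S\ref{cusp} with $|A|$, $4^n$ and $4^n-1$ in place of $A$, $16$ and $15$. As $q\leq2^n$, we find $\varepsilon\gg1$. Thus $|A|\ll4^{nk}(1-4^{-n})^{l/2}$, and \eqref{eq-size} bounds $D$, $k$ and $l$.

Otherwise, write $f=E_k(\phi_1,\psi_1)$, $h=E_l(\phi_2,\psi_2)$ and $g_1=E_{k+l}(\phi_3,\psi_3)$, where we may assume that $k\geq l$. Put $\chi_j=\phi_j^{-1}\psi_j$ and $C=c_0(\cO,g_1)$. The constant terms give $AB=(A+B)C$ and $\phi_3=\phi_1\phi_2$.

Let $\fm$ divide $(2)$. If $x$ occurs in \eqref{eq-S}, then $2x-1$ is an algebraic integer with all conjugates in $(-1,1)$, so $x=1/2$ and $\fm=(2)$. Hence $S((2))=1$, and $S(\fm)=0$ for the proper divisors $\fm$ of $(2)$. All our characters are trivial at $(2)$. So, after division by $\phi_3(\fm)$, the formula of Lemma~\ref{product} reads $\sum_{\fr\mid\fm}t(\fr)=S(\fm)$ for all $\fm\mid(2)$, where
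\[t(\fr)=(A+B)\chi_3(\fr)N(\fr)^{k+l-1}-A\chi_2(\fr)N(\fr)^{l-1}-B\chi_1(\fr)N(\fr)^{k-1}.\]
M\"obius inversion gives $t((2))=1$. With $Q=2^n$, this says that
\begin{equation}\label{eq-two}
A(1-Q^{-k})+B(1-Q^{-l})=Q^{1-k-l},
\end{equation}
however $2$ splits in $F$. (For $(2)$ inert and $k=l$, an equivalent identity appears in \cite[\S5]{JZ} and \cite[\S5]{CGQZ}.)

If $k>l$, then \eqref{eq-two} and \eqref{eq-size} give $|A|\ll|B|+1\ll|B|$. Since $j>2\pi$ for $j\geq7$, it follows that
\[1\gg\left|\frac AB\right|\asymp\prod_{j=l}^{k-1}D\left(\frac j{2\pi}\right)^n\gg Dk^n.\]
If $k=l$, then \eqref{eq-two}, \eqref{eq-size} and Stirling's formula give
\[4^{-nk}\leq|A+B|=\left|\frac{AB}C\right|\asymp D^{-\frac12}\left(\frac{\Gamma(k)^2}{\Gamma(2k)}\right)^n\asymp4^{-nk}(Dk^n)^{-\frac12}.\]
In both cases $Dk^n$ is bounded, and so is $l\leq k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGQZ}
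Dijia Chen, Bowen Gan, Chao Qin, and Yang Zhou, \emph{Hecke eigenform product identities for full-level Hilbert modular forms}, arXiv:2610.12979 (2026).

\bibitem{DDP}
Samit Dasgupta, Henri Darmon, and Robert Pollack, \emph{Hilbert modular forms and the Gross--Stark conjecture}, Ann. of Math. (2) \textbf{174} (2011), no.~1, 439--484.

\bibitem{DK}
Samit Dasgupta and Mahesh Kakde, \emph{On constant terms of Eisenstein series}, Acta Arith. \textbf{200} (2021); arXiv:2010.00650.

\bibitem{Duke}
William Duke, \emph{When is the product of two Hecke eigenforms an eigenform?}, Number theory in progress, Vol.~2, de Gruyter, Berlin, 1999, pp.~737--741.

\bibitem{Ghate}
Eknath Ghate, \emph{On monomial relations between Eisenstein series}, J. Ramanujan Math. Soc. \textbf{15} (2000), no.~2, 71--80.

\bibitem{HQZ}
Zeping Hao, Chao Qin, and Yang Zhou, \emph{Explicit Hecke eigenform product identities for Hilbert modular forms}, Acta Arith. \textbf{224} (2026), 141--157.

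\bibitem{Johnson}
Matthew~L. Johnson, \emph{Hecke eigenforms as products of eigenforms}, J. Number Theory \textbf{133} (2013), no.~7, 2339--2362.

\bibitem{JZ}
Kirti Joshi and Yichao Zhang, \emph{Eigenform product identities for Hilbert modular forms}, Math. Z. \textbf{293} (2019), 1161--1179; arXiv:1505.01538.

\bibitem{Li}
Jialin Li, \emph{Rankin--Cohen pairings and Hilbert Hecke eigenform product identities}, arXiv:2609.28315 (2026).

\bibitem{MP}
Pascal Molin and Aurel Page, \emph{Computing groups of Hecke characters}, Res. Number Theory \textbf{8} (2022); arXiv:2210.02716.

\bibitem{Shimura}
Goro Shimura, \emph{The special values of the zeta functions associated with Hilbert modular forms}, Duke Math. J. \textbf{45} (1978), 637--679.

\bibitem{Tate}
John Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, Algebraic Number Theory (J.~W.~S. Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, pp.~305--347.

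\bibitem{YZ}
Yuanyi You and Yichao Zhang, \emph{Finiteness of Hilbert eigenform product identities}, Proc. Amer. Math. Soc. \textbf{149} (2021), 573--581.

\end{thebibliography}

\end{document}
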